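\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Overlapping local oracles and monotone lower bounds for clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monotone circuits with local oracles that separate $k$-cliques from complete
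$(k-1)$-partite graphs on $n$ vertices. Kraj\'{\i}\v{c}ek and Oliveira proved the size lower bound
$n^{\Omega(\sqrt{k}/d)}$ for $k\le n^{1/4}$ and locality $\mu\le 1/16$, under the hypothesis
$\cA_d$ that no clique is assigned to more than $d$ oracles. They asked whether this hypothesis is
needed. We prove the following.
\begin{itemize}
\item[(\emph{i})] For $k\le n^{1/4}$ and any constant $\mu<1$, the bound improves to
$n^{\Omega(\sqrt{k}/d^{3/4})}$. For $\mu\le 1/(5d^2)$ it improves to
$n^{\Omega(\min\{k/d,\,\sqrt{k\log(1/\mu)}\})}$. This is superpolynomial for every $d=o(k)$, and
optimal whenever the second term is the smaller one.
\item[(\emph{ii})] For constant $d$ and $\mu$, the minimum size is $n^{\Theta(\sqrt{k})}$ up to
$k=n^{2/3-\varepsilon}$, and the exponent is $\sqrt{k}$ within a factor $O(\log n)$ up to
$k=n/\log n$.
\item[(\emph{iii})] For large cliques the hypothesis cannot be removed. For a suitable
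$k=\Theta(n)$, unrestricted oracles of arbitrarily small constant locality give circuits of
polynomial size, while $\cA_d$ forces size $2^{\Omega(n^{1/2-\varepsilon}/d)}$.
\end{itemize}
The case of unrestricted oracles with $k\le n^{2/3}$ remains open.
\end{abstract}

\section{Introduction and motivation}

Monotone circuits with local oracles (CLOs) were defined by Kraj\'{\i}\v{c}ek \cite{Kra18} as the
circuit counterpart of dag-like communication protocols that are allowed to err. Through
randomized feasible interpolation, lower bounds for them yield lower bounds for several proof
systems at once. The known lower bound for CLOs of arbitrary depth and constant locality limits the
overlap between the oracles. This paper asks how much overlap a lower bound can tolerate, and
whether some limit is necessary.

\head{The model and the instances.} Let $U_{n,k}$ be the set of $k$-cliques and $V_{n,k}$ the set
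of complete $(k-1)$-partite graphs on $[n]$. A CLO is a monotone circuit with extra inputs $y_j$,
each attached to a rectangle $U_j\times V_j\subseteq U_{n,k}\times V_{n,k}$. The input $y_j$ is
promised to be $1$ on $U_j$ and $0$ on $V_j$, and nothing is promised elsewhere. The
\emph{locality} $\mu$ is the measure of the union of the rectangles. Hypothesis $\cA_d$ says that
every clique lies in at most $d$ of the sets $U_j$.

\head{Earlier work.} For ordinary monotone circuits, the separation of $U_{n,k}$ from $V_{n,k}$
was studied by Razborov \cite{Raz85} and by Alon and Boppana \cite{AB87}. Robust sunflowers have
since led to $n^{\Omega(k)}$ bounds for clique \cite{CKR22,BM25}, reaching $k\le
n^{1/2-\varepsilon}$ in the work of de Rezende and Vinyals on the clique-coloring function
\cite{dRV25}. They have also led to exponential bounds for matching \cite{CGRSS25,Rao26}. None of
these results allows oracles.

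For CLOs, Kraj\'{\i}\v{c}ek and Oliveira \cite[Theorem 2]{KO17} proved that size
$n^{\Omega(\sqrt{k}/d)}$ is necessary if $5\le k\le n^{1/4}$, $\mu\le1/16$ and $\cA_d$ holds. They
also proved that size $n^{O(\sqrt{k})}$ suffices under $\cA_1$. Their bound is thus tight for
constant $d$ and $\mu$, and gives no superpolynomial bound once $d\ge\sqrt{k}$. They asked whether
$\cA_d$ is an artifact of the proof, or whether more overlap permits smaller circuits. We know of
no later improvement. Their motivating problem, a lower bound for resolution over parities, has
recently been addressed by other means \cite{Bra26}.

\subsection{Our Results}

All CLOs below separate $U_{n,k}$ from $V_{n,k}$, and $d\ge1$ is an integer. The numbers
$\eta,\varepsilon\in(0,1)$ are fixed, implied constants may depend on them, and $n$ is
sufficiently large. We write $\lambda$ for the \emph{sum} of the measures of the oracle
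rectangles. Under $\cA_d$ we have $\mu\le\lambda\le d\mu$.

\begin{theorem}[Overlapping oracles]\label{t:1}
Let $3\le k\le n^{1/4}$, and consider a CLO of size $s$ and locality $\mu$ that satisfies $\cA_d$.
\begin{enumerate}
\item If $\mu\le1-\eta$, then $s=n^{\Omega(\sqrt{k}/d^{3/4})}$.
\item If $\lambda\le1/5$, and in particular if $\mu\le 1/(5d)$, then
$s=n^{\Omega(\min\{k/d,\ \sqrt{k\log(1/\lambda)}\})}$.
\end{enumerate}
\end{theorem}

Both items pass the threshold $d=\sqrt{k}$. The first is superpolynomial for $d=o(k^{2/3})$, and
the second for $d=o(k)$. If the rectangles are pairwise disjoint then $\lambda=\mu$, so for
$\mu\le1/5$ the bound $n^{\Omega(\sqrt k)}$ holds with no loss for all $d\le\sqrt{k}$. The second
item also determines the trade-off between size and locality.

\begin{corollary}\label{c:1}
Let $3\le k\le n^{1/4}$, $0\le\mu\le1/(5d^2)$ and $\ell=\min\{k,\sqrt{k\log(1/\mu)}\}$. If $d\le
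k/\ell$, then the minimum size of a CLO that has locality at most $\mu$ and satisfies $\cA_d$ is
$n^{\Theta(\ell)}$.
\end{corollary}

This interpolates between the exponent $\sqrt k$ of \cite{KO17} and the exponent $k$ known for
$\mu=0$ \cite{dRV25}. Our second theorem removes the restriction $k\le n^{1/4}$.

\begin{theorem}[Large cliques]\label{t:2}
There is an absolute constant $C$ such that the following holds for $3\le k\le n/2$.
\begin{enumerate}
\item For every $0<\mu\le1$ there is a CLO of locality at most $\mu$ and size
$n^{O((n/k)\log(2/\mu))}$.
\item Every CLO of locality at most $1-\eta$ that satisfies $\cA_d$ has size
$2^{\Omega(\sqrt{k}/(d+\log n+k^{Ck/n}))}$.
\item If $k\le n^{2/3-\varepsilon}$, then every CLO as in item \emph{2} has size
$n^{\Omega(\sqrt{k}/d)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:2}
Fix $\mu\in(0,1)$, and consider CLOs of locality at most $\mu$.
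\begin{enumerate}
\item For fixed $d$, the minimum size under $\cA_d$ is $n^{\Theta(\sqrt{k})}$ if $k\le
n^{2/3-\varepsilon}$. It lies between $2^{\Omega(\sqrt{k}/\log n)}$ and $2^{O(\sqrt{k}\log n)}$
for all $k\le n/\log n$.
\item There is $c=c(\varepsilon)>0$ such that for $k=\lfloor cn\rfloor$ the minimum size is
$n^{O(1)}$ with unrestricted oracles, and $2^{\Omega(n^{1/2-\varepsilon}/d)}$ under $\cA_d$.
\end{enumerate}
\end{corollary}

Overlap therefore does permit smaller circuits, and by Theorem~\ref{t:2} the gain is exponential
as soon as $n^{2/3+\varepsilon}\le k\le n/\log n$. This answers the question of \cite{KO17} for
large $k$. It does not answer it in their original range $k\le n^{1/4}$, where we weaken the
hypothesis but do not remove it.

\head{Methods and their sources.} As in \cite{KO17}, we fix the oracle inputs in all relevant ways
and approximate the resulting monotone circuits. We use the spread version of the approximation
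method \cite{CKR22,BM25,dRV25}. It shows that the union of the oracle rectangles contains almost
every pair in which a certain subset of the clique is properly colored. The new step in
Theorem~\ref{t:1} bounds the measure of that union without paying for the size of this subset,
which grows linearly with $d$. It combines a decomposition in the style of \cite{GPW20},
approximate inclusion-exclusion \cite{LN90}, and interpolation in a collision rate. The last idea
comes from quantum lower bounds for the collision problem \cite{AS04,Zha15}. For
Theorem~\ref{t:2} we approximate the dual circuits. This needs a spread lemma for partitions,
whose counterparts for matchings are due to Cavalar et al.\ \cite{CGRSS25} and, with a square-root
exponent, to Rao \cite{Rao26}.

\section{Notation and basic facts}\label{s:basic}

Put $q=k-1$. Logarithms are in base $2$, and $\vol$ denotes the uniform probability measure on the
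relevant finite set. We identify a member of $U_{n,k}$ with its vertex set $B$, and a member of
$V_{n,k}$ with a partition $H$ of $[n]$ into exactly $q$ nonempty parts.

\head{Circuits with local oracles.} A CLO consists of a circuit $D(\vec x,\vec y)$ and a rectangle
$U_j\times V_j$ for each $y_j$. The circuit has binary $\wedge$ and $\vee$ gates, constants, and
one variable $x_{uv}$ for each pair of vertices. Its size $s$ counts all nodes, including inputs.
We require that $D(\vec x,f_1(\vec x),f_2(\vec x),\dots)$ be $1$ on $U_{n,k}$ and $0$ on $V_{n,k}$
whenever the $f_j$ are monotone, with $f_j=1$ on $U_j$ and $f_j=0$ on $V_j$. We put
$\cB=\bigcup_jU_j\times V_j$ and $\mu=\vol(\cB)$.

Let $J(B)=\{j:B\in U_j\}$. Let $D_J$ be the ordinary monotone circuit obtained by setting $y_j=1$
for $j\in J$ and $y_j=0$ otherwise. Under $\cA_d$ there are at most $(s+1)^d$ distinct sets
$J(B)$. The first sentence of the next claim is implicit in \cite{KO17}.

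\begin{claim}\label{cl:fix}
The circuit $D_{J(B)}$ accepts $B$, and rejects every $H$ with $(B,H)\notin\cB$. Moreover,
$s\ge(1-\mu)n/(2k)$.
\end{claim}

\begin{proof}
No graph in $U_{n,k}\cup V_{n,k}$ is a subgraph of another. So we may take $f_j$ to be the
indicator of $U_j\cup(V_{n,k}\setminus V_j)$. On $B$, exactly the oracles in $J(B)$ equal $1$. If
$(B,H)\notin\cB$, then all of them equal $1$ on $H$. Correctness and monotonicity give the first
sentence.

The edge variables of $D$ touch at most $2s$ vertices. If $B$ avoids these vertices, then
$D_{J(B)}$ is identically $1$, so $(B,H)\in\cB$ for all $H$. Hence $\mu\ge1-2sk/n$.
\end{proof}

The following construction is \cite[Lemma 2]{KO17}. We only extend its analysis to larger $k$.

\begin{lemma}\label{l:upper}
For $2\le\ell\le k\le n/2$ there is a CLO satisfying $\cA_1$ of size $n^{O(\ell)}$ and locality at
most $\exp(-\ell(\ell-1)/(4q))$. For $\ell=k$ the locality is $0$.
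\end{lemma}

\begin{proof}
Take the disjunction, over all $\ell$-sets $X$, of $y_X\wedge\bigwedge_{u,v\in X}x_{uv}$, where
$u\ne v$. Let $U_X$ consist of the cliques whose first $\ell$ vertices form $X$, and let $V_X$
consist of the graphs in which $X$ is a clique. This CLO is correct and satisfies $\cA_1$. Its
locality is the probability that a random $\ell$-set is a clique in a random $H$. This is $0$ for
$\ell=k$. Otherwise, Maclaurin's inequality for the part sizes bounds it by
\[
\frac{\binom{q}{\ell}(n/q)^\ell}{\binom{n}{\ell}}
=\prod_{i<\ell}\frac{1-i/q}{1-i/n}\le\prod_{i<\ell}\Big(1-\frac{i}{2q}\Big).\qedhere
\]
\end{proof}

Corollary~\ref{c:1} follows from this lemma and Theorem~\ref{t:1}, since there $\lambda\le
d\mu\le\min\{1/5,\sqrt\mu\}$. Corollary~\ref{c:2} follows from the lemma and Theorem~\ref{t:2}.

\head{Terms and spreadness.} We use two lattices, whose elements we call \emph{terms}. The first
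consists of the subsets of $[n]$, with rank $|X|$. The second consists of the partitions $\tau$ of
$[n]$, with coarser partitions above finer ones, and with rank $|\tau|$ equal to $n$ minus the
number of blocks. In both lattices the least term has rank $0$, and
$|\tau\vee\tau'|\le|\tau|+|\tau'|$.

A random term $\tau$ is \emph{$R$-spread over} $\rho$ if $\tau\ge\rho$ always, and
$\Pr[\tau\ge\rho']\le R^{|\rho|-|\rho'|}$ for every $\rho'\ge\rho$. A \emph{value} of $\tau$ is a
term in its support. We use the spread lemma of \cite{ALWZ21} in the form proved in
\cite{Rao20,Tao20}; see also \cite[Theorem 3 and the appendix]{BCW21}.

\begin{lemma}[Spread lemma]\label{l:spread}
There is an absolute constant $K\ge1$ with the following property. Let $\ell\ge2$,
$0<\delta\le1/2$ and $R\ge2K\log(\ell/\delta)$. Let $X$ be a random subset of a finite set, of
size at most $\ell$, with $\Pr[Z\subseteq X]\le R^{-|Z|}$ for all $Z$. Then a uniformly random
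subset of the ground set contains a value of $X$ with probability at least $1-\delta$.
\end{lemma}

A \emph{test distribution} is a distribution on inputs together with a truth value for each term
on each input. We require that the least term be true, and that every term below a true term be
true. The distribution is \emph{$\alpha$-sparse} if each term $\rho$ is true with probability at
most $\alpha^{|\rho|}$, and the join of two true terms is true. We need four examples, all with
the uniform distribution.
\begin{center}
\begin{tabular}{llll}
terms & inputs & the term is true if & sparsity\\ \hline
sets $X$ & cliques $B$ & $X\subseteq B$ & $k/n$\\
sets $X$ & colorings $\chi\colon[n]\to[q]$ & $\chi$ is injective on $X$ & \\
partitions $\tau$ & graphs $H\in V_{n,k}$ & $\tau$ refines $H$ & $1/q$\\
partitions $\tau$ & cliques $B$ & no block has two vertices of $B$ &
\end{tabular}
\end{center}
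A coloring is fed to a circuit as the graph of its bichromatic pairs. In the third row, $\tau$ is
true with probability $S(n-|\tau|,q)/S(n,q)$, where $S$ denotes Stirling numbers of the second
kind. This is at most $q^{-|\tau|}$, because $S(i,q)\ge qS(i-1,q)$.

\begin{claim}\label{cl:kernel}
Let $\cP$ be $\alpha$-sparse, let $A$ be an event of positive probability, and let $\tau(a)$ be a
term true on $a$ for each $a\in A$. For every $R>0$ there is a term $\rho$, called a
\emph{kernel}, such that $A_\rho=\{a\in A:\tau(a)\ge\rho\}$ has positive probability, $\tau(a)$
conditioned on $A_\rho$ is $R$-spread over $\rho$, and $\cP(A)\le(R\alpha)^{|\rho|}$.
\end{claim}

\begin{proof}
Choose $\rho$ to maximize $\cP(A_\rho)R^{|\rho|}$. Comparison with larger terms gives spreadness.
Comparison with the least term gives $\cP(A)\le\cP(A_\rho)R^{|\rho|}\le(R\alpha)^{|\rho|}$.
\end{proof}

\head{The approximation method.} We state it in a form that serves both lattices.

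\begin{lemma}\label{l:approx}
Let $\cP$ and $\cQ$ be test distributions, where $\cP$ is $\alpha$-sparse and $R\alpha\le1$. Let
$M$ bound the number of terms of rank at most $m$. Suppose that whenever a random term $\tau$ of
rank at most $2m$ is $R$-spread over $\rho$,
\begin{equation}\label{e:robust}
\cQ(\rho\text{ is true and no value of }\tau\text{ is true})\le\delta.
\end{equation}
Let $G$ be a monotone circuit of size $s$, each of whose variables agrees under both distributions
with some term of rank at most $m$. Then there is a family $\cF$ of terms of rank at most $m$ with
\[
\cP(G=1\text{ and no term of }\cF\text{ is true})\le s(R\alpha)^m,\qquad
\cQ(G=0\text{ and some term of }\cF\text{ is true})\le sM\delta.
\]
\end{lemma}

\begin{proof}
We define a family $\cF_g$ for each node $g$. A variable gets its own term, the constant $1$ gets
the least term, and the constant $0$ gets the empty family. For a gate $g$ with children
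$g_1,g_2$, put $\cG=\cF_{g_1}\cup\cF_{g_2}$ if $g$ is a disjunction, and
$\cG=\{\tau_1\vee\tau_2:\tau_i\in\cF_{g_i}\}$ if it is a conjunction. Let $\cF_g$ consist of all
$\rho$ of rank at most $m$ over which some random member of $\cG$ is $R$-spread.

By \eqref{e:robust}, the $\cQ$-probability that some term of $\cF_g$ is true while no term of
$\cG$ is true is at most $M\delta$. If this happens at no gate, then by induction a true term in
$\cF_g$ implies $g=1$.

Next, let $A$ be the event under $\cP$ that some term of $\cG$ is true while no term of $\cF_g$
is. If $\cP(A)>0$, apply Claim~\ref{cl:kernel} to a choice of true terms from $\cG$. The kernel is
true on some input in $A$, so it is not in $\cF_g$. Its rank therefore exceeds $m$, and
$\cP(A)\le(R\alpha)^m$. If $A$ happens at no gate, then by induction $g=1$ implies that $\cF_g$
has a true term. Take $\cF$ to be the family of the output node.
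\end{proof}

\section{Overlapping oracles: Proof of Theorem \ref{t:1}}\label{s:thm1}

In this section terms are sets, and negative inputs are uniformly random colorings
$\chi\colon[n]\to[q]$. We regard $V_j$ as the set of colorings whose graph lies in $V_j$, so a
coloring that is not surjective lies in no $V_j$. A random surjective coloring gives a uniform
member of $V_{n,k}$. Hence we still have $\vol(\cB)\le\mu$ and $\sum_j\vol(U_j\times
V_j)\le\lambda$.

\head{A family of measures.} For $z\in\mathbb{C}$ and a set $X$ of at most $q$ vertices, put
\[
\varphi^X_z(\chi)=q^{|X|}\,z^{|X|-\ell}\prod_{i=0}^{\ell-1}\frac{1-iz}{q-i},
\qquad\text{where }\ell=|\chi(X)|\text{ and }0^0=1.
\]
This is a product with one factor for each vertex of $X$, taken in any order. If $\ell$ colors
have been seen so far, the next factor is $qz$ when the next vertex repeats one of them, and
$q(1-\ell z)/(q-\ell)$ otherwise. Over a random color for that vertex, the factor $\psi$ satisfies
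\begin{equation}\label{e:step}
\E\psi=1,\qquad \E|\psi|\le1+2\ell|z|,\qquad
\E|\psi|^2=\ell q|z|^2+\frac{q|1-\ell z|^2}{q-\ell}.
\end{equation}
Given a map $B\mapsto X(B)\subseteq B$, define a complex measure on pairs $(B,\chi)$ by
\[
\nu_z(\mathcal{E})=\E_{B,\chi}\big[\one_{\mathcal{E}}(B,\chi)\,\varphi_z^{X(B)}(\chi)\big].
\]
For $z=0$, and for $z=1/j$ with $j$ a positive integer, $\varphi^X_z$ is nonnegative and $\nu_z$
is a probability measure. Under $\nu_0$ the clique is uniform, and the coloring is uniform among
those injective on $X(B)$. The measure $\nu_{1/q}$ is $\vol$.

We first choose $X(B)$ so that $\cB$ has nearly full measure under $\nu_0$. We then show that a
small CLO cannot make $\cB$ so much larger under $\nu_0$ than under $\vol$.

\begin{lemma}\label{l:core}
There is an absolute constant $C_0$ such that the following holds for every CLO of size $s$
satisfying $\cA_d$. If $2\le m\le q/4$ and $C_0m\log n\le R\le n/k$, then there is a map $B\mapsto
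X(B)\subseteq B$ with $|X(B)|=m$ and
\[
\nu_0(\cB)\ge1-2(s+1)^{d+1}(Rk/n)^m.
\]
\end{lemma}

\begin{proof}
We first verify \eqref{e:robust} for colorings, with $\delta=2m2^{-R/(2K)}$. A lemma of this kind
appears in \cite{dRV25}. We deduce it by McDiarmid's coupling \cite{McD80}, which was applied to
rainbow structures in \cite{FK16}.

Let $X$ have size at most $2m$ and be $R$-spread over $Y$, and fix an injective coloring of $Y$.
Mark each other vertex \emph{free} or \emph{dead} by a fair coin. Call a set \emph{good} if it has
no dead vertex and its colored vertices have distinct colors. By Lemma~\ref{l:spread}, some value
of $X$ is good with probability at least $1-\delta$.

Now replace the marks by random colors, one vertex $v$ at a time. Fix the states of all other
vertices. If the existence of a good value depends on the state of $v$, then some value containing
$v$ is good when $v$ is free. A random mark then succeeds with probability exactly $1/2$, and a
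random color succeeds with probability at least $1-2m/q\ge1/2$. So no replacement decreases the
probability of success, and \eqref{e:robust} follows.

Apply Lemma~\ref{l:approx} to each circuit $D_J$ with $J=J(B)$ for some $B$. Here $\cP$ is the
distribution on cliques, $\cQ$ is the distribution on colorings, and $M=(n+1)^m$. Let $\cF_J$ be
the resulting families, and put $\theta=(s+1)^{d+1}(Rk/n)^m$. By Claim~\ref{cl:fix}, all but a
fraction $\theta$ of the cliques $B$ contain a member of $\cF_{J(B)}$. Enlarge that member to an
$m$-set $X(B)\subseteq B$. For the exceptional cliques choose $X(B)$ arbitrarily.

Call $\chi$ exceptional if it is not surjective, or if some $D_J$ rejects it although it is
injective on a member of $\cF_J$. For large $C_0$, the fraction of such colorings is at most
\[
(s+1)^{d+1}M\delta+ke^{-n/k}\le(s+1)^{d+1}(2n)^{-m}.
\]
Since $\varphi_0^{X(B)}\le(4/3)^m$, their measure under $\nu_0$ is at most $\theta$. Suppose that
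neither $B$ nor $\chi$ is exceptional, and that $\chi$ is injective on $X(B)$. Then $D_{J(B)}$
accepts $\chi$, so $(B,\chi)\in\cB$ by Claim~\ref{cl:fix}.
\end{proof}

The next lemma is the main estimate. Its exponential factors involve a freely chosen threshold
$T$, and not the size $m$ of the sets $X(B)$.

\begin{lemma}\label{l:rect}
Let $k\le n^{1/4}$ and $2\le m\le q/4$, and suppose $|X(B)|=m$ for all $B$. For every set $A$ of
cliques, set $A'$ of colorings and integer $T\ge1$:
\begin{enumerate}
\item $\nu_0(A\times A')\le2e^{T^2/q}\vol(A\times A')+(m/k^2)\vol(A)+n^{-T/4}$;
\item if $m|z|^2\le1$, then $|\nu_z(A\times A')|\le2e^{T^2|z|}\vol(A)+4n^{-T/9}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=\sqrt n$, so that $R\ge k^2$ and $Rk/n\le n^{-1/4}$. Apply Claim~\ref{cl:kernel} to $A$ and
the terms $X(B)$, remove the set $A_\rho$, and repeat. This partitions $A$ into pieces $A_i$ with
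kernels $Y_i$, such that $X(B)$ is $R$-spread over $Y_i$ for uniform $B\in A_i$. Applying the last
assertion of the claim at the first step that has a kernel of size at least $t$, we get
\begin{equation}\label{e:tail}
\sum_{i:\,|Y_i|\ge t}\vol(A_i)\le n^{-t/4}\qquad\text{for every }t.
\end{equation}

Fix a piece, with kernel $Y$. Exposing $Y$ first, write
$\varphi^X_z=\varphi^Y_z\psi^X$, where $\psi^X$ is the product of the factors for $X\setminus Y$.
This product does not depend on the order of those vertices. Let $g=\E_{B\in A_i}\psi^{X(B)}$. The
piece contributes $\vol(A_i)\,\E_\chi[\one_{A'}\varphi_z^Yg]$ to $\nu_z(A\times A')$.

Condition on any coloring of $Y$. Then $\E g=1$. Let $\beta\ge1$ bound the last quantity in
\eqref{e:step} for all $\ell<m$. For two sets $X,X'\supseteq Y$, averaging out the vertices that
lie in just one of them gives
\[
\E\big[\psi^X\overline{\psi^{X'}}\big]=\E|\psi^{X\cap X'}|^2\le\beta^{|(X\cap X')\setminus Y|}.
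\]
For independent copies $X,X'$ of $X(B)$, spreadness now gives
\begin{equation}\label{e:second}
\E|g|^2\le\E_X\sum_{Z\subseteq X\setminus Y}(\beta-1)^{|Z|}\Pr[Z\subseteq X']
\le e^{m(\beta-1)/R}.
\end{equation}

For item 1 we take $\beta=4/3$, so the conditional variance of $g$ is at most $m/R\le m/k^2$. If
$|Y|<T$, then $\varphi_0^Y\le e^{T^2/q}$. Using $g\le2+(g-1)^2$ and $\E\varphi_0^Y=1$, we obtain
\[
\E[\one_{A'}\varphi^Y_0g]\le2e^{T^2/q}\vol(A')+m/k^2.
\]
The other pieces contribute at most their volume, which is bounded by \eqref{e:tail}.

For item 2, the last quantity in \eqref{e:step} is at most $q+\frac43(1+\sqrt m)^2\le 2q$. So
\eqref{e:second} gives $\E|g|\le2$ for each coloring of $Y$. If $|Y|=t$, then by \eqref{e:step}
\[
\E|\varphi^Y_z|\le\prod_{i<t}(1+2i|z|)\le\min\big\{e^{t^2|z|},\ (1+2\sqrt m)^t\big\}.
\]
Use the first bound for $t<T$ and the second for $t\ge T$. Since $1+2\sqrt m\le2n^{1/8}$, the
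pieces of the latter kind contribute at most $2\sum_{t\ge T}(2n^{-1/8})^t\le4n^{-T/9}$, by
\eqref{e:tail}.
\end{proof}

We also need a fact about polynomials, similar to those used in \cite{AS04,Zha15}. Here a growth
bound in a complex disk takes the place of a degree bound.

\begin{lemma}\label{l:poly}
Let $h\ge1$ be an integer and $0<Z\le1/(4h)$. Let $f$ be a real polynomial with $|f(z)|\le2^h$ for
all complex $|z|\le4Z$, and with $|f(1/j)|\le1$ for all positive integers $j$. Then
$|f(1/q)-f(0)|\le35h^2/(qZ)$.
\end{lemma}

\begin{proof}
By continuity $|f(0)|\le1$, so we may assume $1/q\le Z$. Let $P$ be the Taylor polynomial of $f$
at $0$ of degree $h$. Cauchy's estimate gives $|f(x)-P(x)|\le x/Z$ on $[0,Z]$. Put
$Q(x)=P(x)(1-x/Z)^h$, which has degree at most $2h$. We have $|Q|\le2$ on $[Z/2,Z]$, at $0$, and
at each point $1/j\le Z$.

Let $\Lambda$ be the maximum of $|Q|$ on $[0,Z]$. If $\Lambda>2$, it is attained at some
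$x\in(0,Z/2)$. The point $x'=1/\lceil1/x\rceil$ satisfies $x/2\le x'\le x$ and $x-x'\le x^2$. On
$[x',x]$, Bernstein's inequality gives
\[
|Q'(y)|\le\frac{2h\Lambda}{\sqrt{y(Z-y)}}\le\frac{4h\Lambda}{\sqrt{xZ}}.
\]
Hence $\Lambda\le2+2hZ\Lambda\le2+\Lambda/2$. In either case $\Lambda\le4$, and Markov's inequality
gives $|Q'|\le32h^2/Z$ on $[0,Z]$. Finally, $Q(0)=f(0)$ and $|f(1/q)-Q(1/q)|\le(1+2h)/(qZ)$.
\end{proof}

\head{Choice of parameters.} Consider a CLO as in Theorem~\ref{t:1}, and put
\[
w=\lceil9\log_n(s+1)\rceil,\qquad m=(d+1)w.
\]
By Claim~\ref{cl:fix} we have $s\ge\sqrt n$, so $s=n^{\Omega(w)}$ and it suffices to bound $w$
from below. If $m>q/4$, then $w\ge\max\{1,q/(8d)\}$. This implies both items, since
$\max\{1,k/d\}\ge(k/d)^{1/2}\ge\sqrt k/d^{3/4}$. So assume $m\le q/4$. Lemma~\ref{l:core} with
$R=\sqrt n$ gives a map $X(\cdot)$ such that
\begin{equation}\label{e:full}
\nu_0(\cB)\ge1-2n^{m/9-m/4}=1-o(1).
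\end{equation}

\head{Proof of item 2.} Sum the first item of Lemma~\ref{l:rect}, with $T=w$, over the oracle
rectangles. By $\cA_d$ we have $\sum_j\vol(U_j)\le d$, and therefore
\[
\nu_0(\cB)\le2e^{w^2/q}\lambda+\frac{dm}{k^2}+sn^{-w/4}
\le2e^{w^2/q}\lambda+\frac1{16}+o(1).
\]
With \eqref{e:full} this gives $\lambda>0$ and $e^{w^2/q}\ge0.45/\lambda\ge\lambda^{-1/2}$. Hence
$w^2\ge(q/2)\ln(1/\lambda)$, as required.

\head{Proof of item 1.} Put $r=\lceil\sqrt{8d/\eta}\rceil$. Let $\mathsf{T}_r$ be the Chebyshev
polynomial of degree $r$, and define
\[
p(x)=\frac{\mathsf{T}_r(1+(1-x)/d)}{\mathsf{T}_r(1+1/d)}.
\]
Since $\mathsf{T}_r(1+1/d)\ge1+r^2/d$, we have $p(0)=1$ and $|p|\le\eta/8$ on $[1,d]$. Let
$N(B,\chi)\le d$ be the number of oracle rectangles containing $(B,\chi)$, and consider the
polynomial
\[
f(z)=\int p(N)\,d\nu_z.
\]
We have $|f(1/j)|\le1$ for all positive integers $j$. Also $f(1/q)\ge1-\mu-\eta/8$, while
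$f(0)\le\eta/8+o(1)$ by \eqref{e:full}. Thus
\begin{equation}\label{e:gap}
f(1/q)-f(0)\ge\eta/2.
\end{equation}

To bound $f$ in a disk, use Newton's expansion
\[
p(N)=\sum_{i\le\min\{r,d\}}c_i\binom Ni=\sum_{|J|\le\min\{r,d\}}c_{|J|}\one_{U^J\times V^J},
\qquad U^J=\bigcap_{j\in J}U_j,\quad V^J=\bigcap_{j\in J}V_j.
\]
Here $c_i$ is the $i$-th forward difference of $p$ at $0$, so $c_i=p^{(i)}(\xi)$ for some
$\xi\in[0,d]$. The Chebyshev recurrence gives $|\mathsf{T}_r(y)|\le(2|y|+1)^r$, so $|p(x)|\le11^r$
for complex $|x|\le3d$. By Cauchy's estimate, $|c_i|\le11^r\,i!/(2d)^i\le 11^r$. Moreover,
$\cA_d$ implies $\sum_{|J|=i}\vol(U^J)\le\binom di$. It follows that
\[
\sum_J|c_{|J|}|\vol(U^J)\le2\cdot11^r,\qquad
\sum_J|c_{|J|}|\le11^r(s+1)^r\le11^rn^{rw/9}.
\]

Put $Z=1/(32rw^2)$ and $T=rw$. For $|z|\le4Z$ we have $m|z|^2\le1$ and $T^2|z|\le r$. The second
item of Lemma~\ref{l:rect} therefore gives
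\[
|f(z)|\le11^r(4e^r+4)\le2^{8r}.
\]
By Lemma~\ref{l:poly} with $h=8r$, the left side of \eqref{e:gap} is $O(r^3w^2/q)$. Since
$r=O(\sqrt d)$, we conclude that $w=\Omega(\sqrt k/d^{3/4})$. This completes the proof of
Theorem~\ref{t:1}.

\section{Large cliques: Proof of Theorem \ref{t:2}}\label{s:thm2}

\head{The upper bound (item 1).} The construction reverses the roles of the two sides in
Lemma~\ref{l:upper}: now the sets $V_j$ are disjoint and the sets $U_j$ overlap. Put
$t=\lfloor n/(2q)\rfloor+1$, so that $2\le t\le n/q$, and put $L=\lceil200\ln(2/\mu)\rceil$. If
$L>q/2$, the trivial circuit of size $n^{O(k)}$ suffices. So assume $L\le q/2$.

Cutting the parts of $H\in V_{n,k}$ into $t$-sets leaves at most $q(t-1)\le n/2$ vertices unused,
and so produces at least $q/2$ sets. Let $\cS(H)$ be a family of $L$ of them. With $\cS$ ranging
over all families of $L$ disjoint $t$-sets, define
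\[
D=\bigwedge_{\cS}\Big(y_{\cS}\vee\bigvee_{S\in\cS}\ \bigvee_{\{u,v\}\in\binom S2}x_{uv}\Big),
\]
\[
U_{\cS}=\{B:|B\cap S|\le1\text{ for all }S\in\cS\},\qquad V_{\cS}=\{H:\cS(H)=\cS\}.
\]
A clique satisfies each clause, through an edge or through the oracle. A graph $H$ falsifies the
clause of $\cS(H)$. So the CLO is correct, and its size is $n^{O(tL)}$.

The sets $V_{\cS}$ are disjoint, so the locality is at most $\max_{\cS}\vol(U_{\cS})$. Let $B'$
contain each vertex independently with probability $k/(2n)$. Then $|B'|\le k$ with probability at
least $1/2$. The condition defining $U_{\cS}$ is preserved under taking subsets, so
$\vol(U_{\cS})$ is at most twice the probability that $B'$ satisfies it. Split each $S\in\cS$ into
two parts of size at least $t/3$. As $tk/(2n)\ge1/4$, the set $B'$ meets both parts with
probability at least $(1-e^{-1/12})^2>1/200$, independently for different $S$. Hence the locality
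is at most $2e^{-L/200}\le\mu$.

\head{The sharp lower bound (item 3).} Put $m=\lfloor\sqrt{\eta q}/2\rfloor$. If $m<2$, then $k$
is bounded and Claim~\ref{cl:fix} suffices. Otherwise $m\le q/4$, and $R=C_0m\log n$ satisfies
$Rk/n\le n^{-\varepsilon}$. If $(s+1)^{d+1}\le n^{\varepsilon m/2}$, then Lemma~\ref{l:core} gives
$\nu_0(\cB)=1-o(1)$. A coloring is injective on a given $m$-set with probability at least
$1-m^2/(2q)\ge1-\eta/8$. So $\mu\ge(1-\eta/8)\nu_0(\cB)>1-\eta$, a contradiction. Hence
$s=n^{\Omega(m/d)}$.

\head{A spread lemma for partitions.} Lemma~\ref{l:core} requires $m\le n/k$, which is too
restrictive once $k>n^{2/3}$. We therefore switch to partitions as terms, and prove
\eqref{e:robust} for the distribution on cliques. Put
\[
L=\lceil4K(k/n)\log(4k)\rceil,\qquad\gamma=2^{-L},\qquad\text{so that}\quad
1/\gamma\le2k^{12Kk/n}.
\]

\begin{lemma}\label{l:partition}
Let $1\le m\le\gamma\sqrt R/10^4$. Let $\tau$ be a random partition of rank at most $2m$ that is
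$R$-spread over $\rho$. Let $A$ be the set of cliques on which $\rho$ is true and no value of
$\tau$ is true. Then $\vol(A)\le2^{-\sqrt R/2}$.
\end{lemma}

\begin{proof}
Suppose not. Apply Claim~\ref{cl:kernel} to $A$ in the lattice of sets, with $B$ itself as the
term of $B$ and with spread parameter $n/(2k)$. The kernel $X$ satisfies $\vol(A)\le2^{-|X|}$, so
$|X|\le\sqrt R/2$. The nontrivial blocks of a partition of rank at most $2m$ cover at most $4m$
vertices. Let $W$ be the union of $X$ and the nontrivial blocks of $\rho$, so that $|W|\le\sqrt R$.

Let $\Gamma$ contain each vertex outside $W$ independently with probability $\gamma$. We show that
each of the following events has probability at least $3/4$.
\begin{itemize}
\item[(a)] Some $B\in A$ is disjoint from $\Gamma$.
\item[(b)] For some value of $\tau$, any two vertices outside $\Gamma$ that share a block of
$\tau$ also share a block of $\rho$.
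\end{itemize}
If both hold, then that value of $\tau$ is true on $B$, because $\rho$ is. This contradicts the
definition of $A$.

\smallskip\emph{Event} (a). Take $L$ copies of every vertex. Choose a uniform $B\in A$ containing
$X$, and an independent uniform copy of each vertex of $B\setminus X$. The resulting set is spread
with parameter $Ln/(2k)\ge2K\log(4k)$. By Lemma~\ref{l:spread}, a uniformly random set of copies
contains one of its values with probability at least $3/4$. The vertices outside $W$ with no
selected copy are distributed as $\Gamma$, which proves the bound.

\smallskip\emph{Event} (b). We use the second moment method with signed weights. For $v\notin W$,
put $\xi_v=1$ if $v\notin\Gamma$, and $\xi_v=1-1/\gamma$ otherwise. These variables are
independent, with mean $0$ and variance at most $1/\gamma$. Write $\xi_S=\prod_{v\in S}\xi_v$. For
a block $P$ of $\tau$, define
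\[
F_P=
\begin{cases}
\displaystyle\prod_{v\in P\setminus W}(1-\xi_v)&\text{if }P\cap W\ne\emptyset,\\[3ex]
\displaystyle\prod_{v\in P}(1-\xi_v)+\sum_{v\in P}\xi_v\prod_{u\in P\setminus\{v\}}(1-\xi_u)
=\sum_{S\subseteq P}(-1)^{|S|}(1-|S|)\xi_S&\text{otherwise.}
\end{cases}
\]
In the first case, $F_P\ne0$ implies $P\setminus W\subseteq\Gamma$. In the second case, $F_P\ne0$
implies $|P\setminus\Gamma|\le1$.

Let $\mathcal{E}$ be the event that $\tau$ and $\rho$ induce the same partition of $W$. By
spreadness, $\Pr[\mathcal{E}]\ge1-\binom{|W|}2/R\ge1/2$. Put
\[
F=\E_\tau\Big[\one_{\mathcal{E}}\prod_{P\in\tau}F_P\Big],
\]
a function of $\Gamma$. Then $F\ne0$ implies (b), and $\E_\Gamma F=\Pr[\mathcal{E}]\ge1/2$.

Expand $\prod_PF_P=\sum_Sc_\tau(S)\xi_S$, where $S\subseteq[n]\setminus W$. We have
$|c_\tau(S)|\le2^{|S|}$. If $c_\tau(S)\ne0$, then no block disjoint from $W$ meets $S$ in exactly
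one vertex. In particular, $S$ lies in the union of the nontrivial blocks of $\tau$.

Fix $S$ with $1\le t=|S|\le4m$, and suppose that $c_\tau(S)\ne0$. Let $S_1$ consist of the
vertices of $S$ whose block meets $W$. In every other block that meets $S$, choose a root in $S$.
Let $S_2$ consist of the remaining vertices of $S$, so that $|S_2|\ge(t-|S_1|)/2$. Join each vertex
of $S_1$ to a vertex of $W$ in its block, and each vertex of $S_2$ to its root. The vertices of
$S$ are singletons in $\rho$, so these joins raise the rank of $\rho$ by exactly $|S_1|+|S_2|$.
There are at most $3^t$ choices for $(S_1,S_2)$, and then at most $|W|^{|S_1|}t^{|S_2|}$ choices
for the joins. Since $|W|/R\le\sqrt{t/R}\le1$, spreadness gives
\[
\Pr_\tau[c_\tau(S)\ne0]\le3^t\max_{S_1,S_2}\Big(\frac{|W|}R\Big)^{|S_1|}\Big(\frac tR\Big)^{|S_2|}
\le3^t\Big(\frac tR\Big)^{t/2}.
\]
Also $\sum_{|S|=t}\Pr_\tau[c_\tau(S)\ne0]\le\binom{4m}t$. The monomials $\xi_S$ are orthogonal, so
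\[
\operatorname{Var}F\le\sum_{S\ne\emptyset}\Big(\frac4\gamma\Big)^{|S|}\Pr_\tau[c_\tau(S)\ne0]^2
\le\sum_{t\ge1}\binom{4m}t\Big(\frac{12\sqrt t}{\gamma\sqrt R}\Big)^t
\le\sum_{t\ge1}\Big(\frac{48em}{\gamma\sqrt R}\Big)^t<\frac1{16}.
\]
Chebyshev's inequality now gives $\Pr[F=0]\le1/4$.
\end{proof}

\head{The general lower bound (item 2).} Put
\[
R=\frac{\eta q}8,\qquad a=\frac{\sqrt R}2,\qquad
m=\Big\lfloor\min\Big\{\frac{\gamma\sqrt R}{10^4},\ \frac a{8\log n}\Big\}\Big\rfloor.
\]
A CLO of locality below $1$ has at least two nodes. So with $C=12K$ the bound is trivial if $m=0$,
and we assume $m\ge1$. It suffices to show that $s>2^m$ or $(s+1)^{d+1}>2^{a/2}$. Suppose that
both fail.

Fix $J$ such that $D_J$ rejects at least an $\eta/2$ fraction of $V_{n,k}$. By De Morgan's laws,
$\neg D_J$ is a monotone circuit of size at most $s$ in the variables $\neg x_{uv}$. On both kinds
of input, $\neg x_{uv}$ agrees with the partition whose only nontrivial block is $\{u,v\}$. Apply
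Lemma~\ref{l:approx} to $\neg D_J$, now with $\cP$ uniform on $V_{n,k}$ and $\cQ$ uniform on
cliques. We have $R\alpha=\eta/8$ and $M=n^{2m}\le2^{a/4}$, and Lemma~\ref{l:partition} gives
$\delta=2^{-a}$. Let $\cF$ be the resulting family.

Since $s(\eta/8)^m\le\eta/4$, some term of $\cF$ is true on at least an $\eta/4$ fraction of
$V_{n,k}$, the term being allowed to depend on the graph. Apply Claim~\ref{cl:kernel} to this set
of graphs. Its kernel satisfies $\eta/4\le(\eta/8)^{|\rho|}$, so it is the least term, which is
true on every clique. By Lemma~\ref{l:partition}, all but a fraction $\delta$ of the cliques make
some term of $\cF$ true. Consequently, $D_J$ accepts at most a fraction
\[
sM\delta+\delta\le(s+1)2^{-3a/4}
\]
of the cliques.

Since $\mu\le1-\eta$, at least an $\eta/2$ fraction of the cliques $B$ satisfy
$\Pr_H[(B,H)\notin\cB]\ge\eta/2$. By Claim~\ref{cl:fix}, each such $B$ is accepted by a circuit
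$D_{J(B)}$ of the kind just considered. There are at most $(s+1)^d$ of these circuits, so
\[
\eta/2\le(s+1)^{d+1}2^{-3a/4}\le2^{-a/4}.
\]
This is false for large $n$, because $a\ge8\log n$. Theorem~\ref{t:2} follows.

\section{Concluding remarks}

\head{Unrestricted oracles.} Lemma~\ref{l:upper} and Theorem~\ref{t:2} give CLOs of constant
locality and size $n^{O(\min\{\sqrt k,\,n/k\})}$ for all $k\le n/2$. It is natural to ask whether
this exponent is optimal, up to logarithmic factors, with no hypothesis on the oracles. We have
not been able to prove or refute this, and we obtain no superpolynomial lower bound for
unrestricted CLOs of constant locality. Our argument stops at $d$ of order $k$ for a definite
reason. At that point $J(B)$ can determine $B$, so $D_{J(B)}$ can be the indicator of that single
clique, and its small size carries no information.

\head{The dependence on the overlap.} For constant locality and $k\le n^{1/4}$, the optimal
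exponent under $\cA_d$ lies between $\Omega(\sqrt k/d^{3/4})$ and $O(\sqrt k)$. The second item of
Theorem~\ref{t:1} shows that, for $d\le\sqrt k$, a circuit of size $n^{o(\sqrt k)}$ would need
rectangles whose measures sum to more than $1/5$. We do not know whether a heavy overlap between
the rectangles themselves, as opposed to the sets $U_j$, can be exploited.

\head{Proof complexity.} In \cite{KO17}, a translation of proofs into CLOs satisfying $\cA_d$ with
$d\le k^{1/2-\varepsilon}$ is identified as sufficient for exponential lower bounds on proof size.
By Theorem~\ref{t:1}, $d\le k^{2/3-\varepsilon}$ is enough at constant locality, and $d\le
k^{1-\varepsilon}$ is enough at locality $1/(5d)$. We do not give such a translation here.

\end{document}
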